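# The limit law of monotone least squares on an arbitrary Harris recurrent chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the model $Z_t=f_0(X_t)+W_t$, where $f_0$ is monotone and the regressor is driven by a Harris recurrent Markov chain. Bertail, Durot and Fernández bounded the rate of a localized least squares estimator when the chain is positive or $\beta$-null recurrent and the errors are conditionally independent given the regressors. We find the limit law: normalized by the cube root of the local sample size, the estimation error converges to a multiple of Chernoff's distribution. The return times of the chain are unrestricted, and the errors may be serially dependent and endogenous. We also obtain confidence intervals free of nuisance parameters and a matching minimax lower bound. For conditionally independent errors, we show that localization is unnecessary.

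## 1. Introduction

We observe
$$Z_t=f_0(X_t)+W_t,\qquad 0\le t\le n,$$
with $f_0$ non-increasing. Fix a compact interval $C$ with $x_0$ in its interior. Let $T_n=\#\{t\le n:X_t\in C\}$, and let $\hat f_n$ be the non-increasing least squares fit to these $T_n$ observations. Let $F$ be the distribution function of the invariant measure of $X$, restricted to $C$ and normalized.

### Previous results

The best result I know for this model is Theorem 4.1 of Bertail, Durot and Fernández [4]:
$$\hat f_n(x_0)-f_0(x_0)=O_P(u(n)^{-1/3}).\tag{1}$$
Here $u(n)=n$ for a positive recurrent chain. For a $\beta$-null recurrent chain, $u(n)=n^\beta L(n)$ with $0<\beta<1$ and $L$ slowly varying. That theorem also assumes:

- aperiodicity and a one-step minorization;
- that $C$ is a small set;
- a condition on the initial law;
- a second moment for the number of visits to $C$ in a regeneration block;
- that $|f_0'|$ and $F'$ are bounded above and away from zero on $C$;
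- that, given the whole regressor path, the errors are independent and centred with bounded variance.

It gives no limit law and no lower bound.

Chernoff limits are classical for independent data [6, 20]. Limit laws are also known for dependent errors on a deterministic design [1, 9]. For independent data, Deng, Han and Zhang [10] found a pivotal normalization. With null recurrent regressors, limit laws are known for kernel estimators under $\beta$-null recurrence [12, 13], and for integrated regressors with endogenous errors [19].

### What is new

1. **The limit law.** We prove
$$T_n^{1/3}\big(\hat f_n(x_0)-f_0(x_0)\big)\Rightarrow\Big(\frac{4\sigma^2|f_0'(x_0)|}{F'(x_0)}\Big)^{1/3}\mathbb Z,$$
where $\mathbb Z$ has Chernoff's distribution. A studentized version has a universal limit.
2. **Arbitrary Harris chains.** We assume no regular variation, aperiodicity or one-step minorization, and nothing about the initial law. For (1), smallness of $C$ and the second moment are replaced by a moment of order $3/2$, and this exponent is sharp. At almost every $x_0$, no moment condition on the chain is needed.
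3. **Dependent and endogenous errors.** The limit law covers monotone autoregression, and cointegration with autocorrelated errors that are correlated with the regressor's increments. Both are excluded in [4].
4. **No localization.** Under the error assumption of [4], the ordinary monotone least squares estimator equals $\hat f_n$ at $x_0$ with probability tending to one.
5. **Optimality.** No estimator has a better rate.

The main difficulty is that $T_n$ remains random after normalization and depends on the errors. The asymptotic independence results in [8, 11, 13, 17] rely on regular variation or on a functional limit for the return times. Lemma 9 below needs neither.

## 2. Setting and results

Let $(\Phi_t)$ be a Harris recurrent chain on a countably generated state space, with kernel $P$, invariant measure $\Pi$ and any initial law. Let $X_t=\chi(\Phi_t)$ be real valued and put $\pi=\Pi\circ\chi^{-1}$. The setting of [4] is $\Phi=X$.

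Throughout, $0<\pi(C)<\infty$, and $f_0$ is differentiable at $x_0$ with
$$b:=-f_0'(x_0)>0.$$
Non-decreasing functions are covered by changing the sign of $Z_t$.

For an interval $C'\supset C$, possibly $\mathbb R$, let $\hat f_n^{C'}$ be the non-increasing least squares fit to the observations with $X_t\in C'$. As in [4], it is extended to a left-continuous step function with jumps only at design points. Thus $\hat f_n=\hat f_n^C$.

Let $\hat m_n$ be the number of $t\le n$ with $X_t\in C$ and $\hat f_n(X_t)=\hat f_n(x_0)$. Let $\hat\sigma_n^2$ be the average of $(Z_t-\hat f_n(x_0))^2$ over these $t$.

### 2.1 Two classes of errors

*Exogenous errors.* Put $\mathcal X_n=\sigma(X_0,\dots,X_n)$. Condition (E) is the error assumption of [4].

**(E)** Given $\mathcal X_n$, the variables $W_0,\dots,W_n$ are independent and centred, with variances at most $\bar\sigma^2$.

**(E+)** In addition, there are $\sigma>0$ and a non-random function $\omega$ with $\omega(0)=\omega(0+)=0$ such that, on $\{X_t\in C\}$ and for all $y>0$,
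$$|\mathbb E(W_t^2\mid\mathcal X_n)-\sigma^2|\le\omega(|X_t-x_0|),\qquad \mathbb E(W_t^21\{|W_t|>y\}\mid\mathcal X_n)\le\omega(1/y).$$

*Markov errors.* Here $W_t=w(\Phi_t,\Phi_{t+1},e_{t+1})$, where $w$ is measurable and $(e_t)$ is i.i.d. and independent of $\Phi$.

### 2.2 Cycles

We use the regeneration construction of Athreya–Ney and Nummelin [3, 16]; see [2, §VII.3]. Choose a small set $\Delta$. This means that $\Pi(\Delta)>0$ and $P^m(z,\cdot)\ge\alpha\nu$ for all $z\in\Delta$, for some $m\ge1$, $\alpha\in(0,1)$ and probability measure $\nu$.

A *trial* starts at the first visit to $\Delta$ and lasts $m$ steps. The next trial starts at the first visit to $\Delta$ at or after the end of the previous one. A trial that goes from $z$ to $z'$ is declared a success with probability $\alpha\,(d\nu/dP^m(z,\cdot))(z')$, using an independent uniform variable revealed at its end.

Let $R_1<R_2<\cdots$ be the ends of the successful trials, and let $R_0=0$. These are stopping times of the filtration $(\mathcal G_t)$ generated by $\Phi$, $e$ and the uniform variables.

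The cycle $\mathcal B_j$ consists of the $\Phi_t$ with $R_j\le t<R_{j+1}$, together with the $W_t$ in the case of Markov errors. We write $t\in\mathcal B_j$ for these times and put $\ell_j=R_{j+1}-R_j$.

Given the past at the start of a trial, and given that the trial succeeds, its final state has law $\nu$. The strong Markov property therefore gives:

**(Reg)** For each $j\ge0$, the sequence $(\mathcal B_{j+1},\mathcal B_{j+2},\dots)$ is independent of $(\mathcal B_0,\dots,\mathcal B_{j-1},\ell_j)$. Its law depends neither on $j$ nor on the initial law.

In particular, $(\mathcal B_j)_{j\ge1}$ is stationary and 1-dependent, and $(\ell_j)_{j\ge1}$ is i.i.d. The occupation measure of $\mathcal B_1$ is a multiple of $\Pi$, and we normalize $\Pi$ to equal it.

For Borel $A\subset C$, define
$$N_j(A)=\sum_{t\in\mathcal B_j}1_A(X_t),\qquad S_j(A)=\sum_{t\in\mathcal B_j}W_t1_A(X_t),\qquad U_j(A)=\sum_{t\in\mathcal B_j}|W_t|1_A(X_t).$$
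We omit the index when $j=1$. Thus $\mathbb EN(A)=\pi(A)$.

### 2.3 Local conditions

Put $J_r=C\cap[x_0-r,x_0+r]$. The following conditions refer to one choice of the construction above. They are required as $r\downarrow0$, uniformly over intervals $I\subset J_r$, for each fixed $\varepsilon>0$. Theorem 3 gives simple sufficient conditions.

**(X)** $\pi(I)=p|I|+o(r)$ for some $p>0$, and $\mathbb E[N(J_r);\,N(J_r)>\varepsilon r^{-2}]=o(r)$.

The first part says that $F'(x_0)=p/\pi(C)$ exists and is positive. For Markov errors we also use:

**(M1)** $\mathbb EU(C)^2<\infty$, and $\mathbb ES(A)=0$ for all Borel $A\subset C$.

**(M2)** $\mathbb EU(I)^2\le c|I|+o(r)$ for some $c$, and $\mathbb E[U(J_r)^2;\,U(J_r)>\varepsilon/r]=o(r)$.

**(M3)** $\mathbb ES_1(I)^2+2\mathbb ES_1(I)S_2(I)=p\sigma^2|I|+o(r)$ for some $\sigma\ge0$.

**(M4)** $\mathbb E\sum_{t\in\mathcal B_1}W_t^21_I(X_t)=p\sigma^2|I|+o(r)$, with the same $\sigma$.

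The centring in (M1) only asks that $W$ have conditional mean zero given $X$ *under the invariant measure*.

### 2.4 Results

Call a deterministic sequence $u_n$ an *equivalent* if $T_n/u_n$ and $u_n/T_n$ are both $O_P(1)$. An equivalent always exists (Lemma 5), and any two are of the same order. In the setting of [4], $u(n)$ is one [4, Theorem 2.1]. Fix an equivalent $u_n$.

Let $\mathbb B$ be a standard two-sided Brownian motion. Let $[\mathbb V_-,\mathbb V_+]$ be the maximal interval around $0$ on which the least concave majorant of $\mathbb B(v)-v^2$ is linear, and let $\mathbb S$ be its slope there. Put
$$\mathbb Z=\mathbb S/2,\qquad \mathbb L=\mathbb S\sqrt{\mathbb V_+-\mathbb V_-}.$$
It is classical that $\mathbb Z$ has Chernoff's law, the law of $\operatorname{argmax}_v\{\mathbb B(v)-v^2\}$. The variable $\mathbb L$ is the pivot of [10]. Our two conclusions are the following.

**(L)** We have
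$$T_n^{1/3}\big(\hat f_n(x_0)-f_0(x_0)\big)\Rightarrow\big(4\sigma^2b/F'(x_0)\big)^{1/3}\,\mathbb Z.$$
Along any subsequence on which $T_n/u_n\Rightarrow M$, the two convergences hold jointly, with $M$ independent of $\mathbb Z$.

**(P)** We have $\sqrt{\hat m_n}\,\big(\hat f_n(x_0)-f_0(x_0)\big)/\hat\sigma_n\Rightarrow\mathbb L$.

**Theorem 1 (exogenous errors).** *Assume (X) and (E). Then*
$$\hat f_n(x_0)-f_0(x_0)=O_P(u_n^{-1/3}).$$
*For every interval $C'\supset C$, including $\mathbb R$, we have $\mathbb P(\hat f_n^{C'}(x_0)=\hat f_n(x_0))\to1$. Under (E+), both (L) and (P) hold.*

**Theorem 2 (dependent and endogenous errors).** *For Markov errors, (X) and (M1)–(M3) imply (L). If also (M4) holds and $\sigma>0$, then (P) holds.*

**Theorem 3 (sufficient conditions).**

*(a) The design. Condition (X) holds at Lebesgue-almost every $x_0$ with $F'(x_0)>0$. It holds at every $x_0$ with $0<F'(x_0)<\infty$ if $\mathbb EN(C)^{3/2}<\infty$. This moment is finite if $\chi^{-1}(C)$ is small and is taken as $\Delta$.*

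*(b) General Markov errors. Under (M1) alone, (M2) and (M3) hold at almost every $x_0$ with $F'(x_0)>0$, for some $\sigma=\sigma(x_0)$. If the $X_t$ are a.s. distinct from every starting state, then (M4) also holds at almost every such point.*

*(c) Martingale errors. Let $\Phi=X$, let $C$ be small, and let $0<F'(x_0)<\infty$. Suppose that the Markov errors satisfy $\mathbb E_xW_0=0$ for $x\in C$, that $\sup_{x\in C}\mathbb E_x[W_0^2;|W_0|>y]\to0$ as $y\to\infty$, and that $x\mapsto\mathbb E_xW_0^2$ is continuous at $x_0$. Then (X) and (M1)–(M4) hold with $\sigma^2=\mathbb E_{x_0}W_0^2$.*

*(d) Endogenous cointegration. Let*
$$X_t=X_{t-1}+\xi_t,\qquad W_t=\rho W_{t-1}+\eta_t,\qquad|\rho|<1.$$
*Suppose the pairs $(\xi_t,\eta_t)$ are i.i.d., independent of $(X_0,W_0)$, with a continuous positive density on $\mathbb R^2$. Suppose that $\mathbb E\eta_1=0$, $\mathbb E\eta_1^2<\infty$, and the walk $X$ is recurrent. Then $\Phi=(X,W)$ is Harris recurrent, and (X) and (M1)–(M4) hold for every $C$ and $x_0$, with*
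$$F'(x_0)=1/|C|,\qquad\sigma^2=\mathbb E\eta_1^2/(1-\rho^2).$$

**Theorem 4 (sharpness).**

*(a) Assume (X), and let the errors be i.i.d. $N(0,\sigma^2)$, $\sigma>0$, independent of $\Phi$. Let $\mathcal F$ be the class of differentiable functions with $-3\le f'\le-1$. For every $c>0$,*
$$\liminf_n\ \inf_{\tilde f_n}\ \sup_{f\in\mathcal F}\ \mathbb P_f\big(|\tilde f_n-f(x_0)|\ge cu_n^{-1/3}\big)>0,$$
*where the infimum is over all estimators.*

*(b) For each $q\in[1,3/2)$ there is a positive Harris chain with $0<F'(x_0)<\infty$ and $\mathbb EN(C)^q<\infty$ for which the rate in Theorem 1 fails, even with $W\equiv0$.*

Theorems 1 and 3(a) contain (1). In the $\beta$-null recurrent case, $T_n/u(n)\Rightarrow c_CM_\beta$ for a constant $c_C>0$ and a Mittag-Leffler variable $M_\beta$ [13]. Then (L) gives
$$u(n)^{1/3}\big(\hat f_n(x_0)-f_0(x_0)\big)\Rightarrow\Big(\frac{4\sigma^2b}{c_CF'(x_0)}\Big)^{1/3}M_\beta^{-1/3}\,\mathbb Z,$$
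with independent factors.

By (P), the interval $\hat f_n(x_0)\pm c\,\hat\sigma_n/\sqrt{\hat m_n}$ has limiting coverage $\mathbb P(|\mathbb L|\le c)$ at every continuity point $c$. It requires no knowledge of the recurrence type.

Theorem 3(c) includes the autoregression $X_{t+1}=f_0(X_t)+W_t$. In Theorem 3(d), dependence between $\xi_t$ and $\eta_t$ causes no asymptotic bias, as Wang and Phillips [19] found for kernel estimators. That part also allows symmetric Cauchy increments, for which $\mathbb ET_n$ grows logarithmically.

Below, $c$ denotes constants that may change from line to line. Processes converge in the Skorokhod topology on compact intervals, and all limit processes are continuous.

## 3. The design

Let $K_n=\min\{k\ge0:R_{k+1}>n\}$ be the index of the cycle containing time $n$. Put
$$a_n=\frac n{\mathbb E(\ell_1\wedge n)},\qquad h=h_n=a_n^{-1/3},\qquad g_n=\frac{F'(x_0)T_n}{a_n}.$$
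Dominated convergence gives $a_n\to\infty$. The existence of equivalents is due to Chen [7]; we include a short proof.

**Lemma 5.** *Both $K_n/a_n$ and $a_n/K_n$ are $O_P(1)$, and $T_n/K_n\to\pi(C)$ a.s.*

*Proof.* By Markov's inequality,
$$\mathbb P(K_n\le k)\le\mathbb P(\ell_0>n/2)+\mathbb P\Big(\sum_{j=1}^k(\ell_j\wedge n)>n/2\Big)\le o(1)+2k/a_n.$$
Since $e^{-x}\le1-x/2$ on $[0,1]$,
$$\mathbb P(K_n>k)\le e\,\big(\mathbb Ee^{-(\ell_1\wedge n)/n}\big)^k\le e^{1-k/(2a_n)}.$$
The last claim follows from the strong law for the $N_j(C)$, applied to odd and even $j$ separately. ∎

Hence $a_n\asymp u_n$. Under (X), the sequence $g_n$ is tight in $(0,\infty)$ and $g_n-pK_n/a_n\to0$ in probability.

**Lemma 6.** *Let $\gamma_{n,t}\ge0$ be a function of $X_t$, or of $(X_t,W_t)$ for Markov errors, the function depending only on $n$. Put $\Gamma_{n,j}=\sum_{t\in\mathcal B_j}\gamma_{n,t}$. Suppose that $\Gamma_{n,0}\to0$ a.s., that $a_n\mathbb E\Gamma_{n,1}\to c$, and that $a_n\mathbb E[\Gamma_{n,1};\Gamma_{n,1}>\varepsilon]\to0$ for all $\varepsilon>0$. Then*
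$$\sum_{t\le n}\gamma_{n,t}-cK_n/a_n\to0\quad\text{in probability.}$$

*Proof.* Fix $s>0$ and consider $\sum_{1\le j\le sa_n}\Gamma_{n,j}$. The terms exceeding $\varepsilon$ contribute $o(1)$ in $L^1$. By 1-dependence, the sum of the others has variance at most $3s\varepsilon(c+o(1))$. So the sum tends to $cs$ in probability.

By monotonicity, this convergence is locally uniform in $s$. Now use Lemma 5 and
$$\sum_{j=1}^{K_n-1}\Gamma_{n,j}\le\sum_{t\le n}\gamma_{n,t}\le\sum_{j=0}^{K_n}\Gamma_{n,j}.\qquad∎$$

Put $\iota_r(x)=1\{x\le x_0+r\}-1\{x<x_0\}$. For $u\in\mathbb R$, with sums over $t\le n$ such that $X_t\in C'$, define
$$G_n(u)=h^2\sum\iota_{uh}(X_t),\qquad B_n(u)=h\sum W_t\,\iota_{uh}(X_t),$$
$$H_n(u)=h\sum\big(f_0(x_0)-f_0(X_t)\big)\iota_{uh}(X_t),\qquad Y_n=B_n-H_n.$$
Under (X), locally uniformly in $u$ and in probability,
$$G_n(u)-g_nu\to0,\qquad H_n(u)-g_nbu^2/2\to0.\tag2$$
For the first claim, apply Lemma 6 to $h^2|\iota_{uh}(X_t)|$ and use monotonicity in $u$. For the second, note that $H_n$ is the integral of $(f_0(x_0)-f_0(x_0+vh))/h$ against $dG_n(v)$. This integrand tends to $bv$ locally uniformly, and integration by parts completes the argument.

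## 4. From the noise process to the estimator

**Lemma 7.** *Almost surely there is exactly one triple $(s,v_-,v_+)$ with $v_-\le0\le v_+$ such that both $v_-$ and $v_+$ maximize $\mathbb B(v)-v^2-sv$. It is $(\mathbb S,\mathbb V_-,\mathbb V_+)$, and $\mathbb V_-<0<\mathbb V_+$.*

*Proof.* Let $M_+(s)$ and $M_-(s)$ be the maxima over $v\ge0$ and $v\le0$. They are finite and convex in $s$. By the law of the iterated logarithm at $0$, almost surely neither maximum is attained at $0$, for any $s$.

Thus $M_+-M_-$ is continuous and strictly decreasing, from $+\infty$ to $-\infty$. Its unique zero is the only possible value of $s$.

If the maximum $M_+(s)$ is attained twice, then $M_+$ is not differentiable at $s$. Such $s$ form a countable set determined by the right half of $\mathbb B$.

For fixed $s$, the variable $M_-(s)$ is independent of that half and has no atoms. Indeed, for some integer $k$ it equals the maximum over $v\le-1/k$, which is $\mathbb B(-1/k)$ plus an independent variable. Conditioning on the right half shows that the zero of $M_+-M_-$ a.s. avoids the countable set. The left side is symmetric. ∎

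Consider three properties of the noise.

**(N1)** For each $A$, $\sup_{|u|\le A}|B_n(u)|=O_P(1)$. Moreover,
$$\lim_{A\to\infty}\limsup_n\mathbb P\big(|B_n(u)|>|G_n(u)|\text{ for some }|u|\ge A\big)=0.$$

**(N2)** Along every subsequence with $g_n\Rightarrow g$, we have $(g_n,B_n)\Rightarrow(g,\sigma\sqrt g\,\mathbb B)$, with $\mathbb B$ independent of $g$.

**(N3)** $h^2\sum W_t^2\iota_{uh}(X_t)-\sigma^2G_n(u)\to0$ locally uniformly in probability.

**Proposition 8.** *Assume (X).*

*(i) Under (N1), $\hat f_n^{C'}(x_0)-f_0(x_0)=O_P(h)$ and $\mathbb P(\hat f_n^{C'}(x_0)=\hat f_n(x_0))\to1$.*

*(ii) For $C'=C$, (N1) and (N2) imply (L). Together with (N3) and $\sigma>0$, they imply (P).*

*Proof.* By (2), with probability tending to one there are observations on both sides of $x_0$. The points $(G_n(u),Y_n(u))$ form the cumulative sum diagram of the data, recentred and rescaled. By the usual characterization of the estimator,
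$$s_n=\big(\hat f_n^{C'}(x_0)-f_0(x_0)\big)/h$$
is the right derivative at $0$ of their least concave majorant.

Choose $v_n^-<0\le v_n^+$ representing the endpoints of the corresponding maximal linear piece. Then
$$v_n^-\text{ and }v_n^+\text{ both maximize }Y_n-s_nG_n.\tag3$$

(i) On each half-line, $H_n(u)/|G_n(u)|$ is non-decreasing in $|u|$. This is because it is an average of $|f_0(X_t)-f_0(x_0)|/h$ and $f_0$ is monotone. By (2), its value at $\pm A$ tends to $bA/2$ in probability. So (N1) gives
$$Y_n(u)\le(1-bA/3)|G_n(u)|\ \text{ and }\ G_n(u)\ne0\qquad\text{for all }|u|\ge A,\tag4$$
with probability tending to one as $n\to\infty$ and then $A\to\infty$. In particular, $\sup Y_n=O_P(1)$.

In (3), compare $v_n^+$ with $-1$ if $s_n\ge0$, and compare $v_n^-$ with $1$ if $s_n<0$. This gives
$$|s_n|\min\{G_n(1),|G_n(-1)|\}\le\sup Y_n+|Y_n(1)|+|Y_n(-1)|.$$
Hence $s_n=O_P(1)$.

If (4) holds and $bA/3>1+|s_n|$, then $Y_n-s_nG_n$ is negative for $|u|\ge A$. It vanishes just to the left of $0$. Hence $v_n^\pm=O_P(1)$.

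With probability tending to one, therefore, all observations in this linear piece lie in $C$. The diagram for $C$ is then a subset of the diagram for $C'$ containing both endpoints of the piece. The two majorants share that piece, so the estimators agree at $x_0$.

(ii) From any subsequence, extract one along which $u_n/a_n$ converges and $(g_n,G_n,Y_n,s_n,v_n^-,v_n^+)$ converges in law. Use a Skorokhod representation. By (2) and (N2), property (3) passes to the limit. Thus the limits $v_-\le0\le v_+$ both maximize
$$\sigma\sqrt g\,\mathbb B(u)-gbu^2/2-sgu.$$
If $\sigma=0$, this forces $s=0$.

If $\sigma>0$, put $\gamma=(4\sigma^2/(b^2g))^{1/3}$ and $\tilde{\mathbb B}(v)=\gamma^{-1/2}\mathbb B(\gamma v)$. This is a Brownian motion independent of $g$. At $u=\gamma v$, the objective equals
$$\sigma\sqrt{g\gamma}\,\Big\{\tilde{\mathbb B}(v)-v^2-\frac{s\sqrt{g\gamma}}\sigma v\Big\}.$$
Lemma 7, applied to $\tilde{\mathbb B}$, gives
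$$s=\frac{\sigma\mathbb S}{\sqrt{g\gamma}}=\Big(\frac{4\sigma^2b}g\Big)^{1/3}\mathbb Z,\qquad v_\pm=\gamma\mathbb V_\pm.$$
Since $g_n^{1/3}s_n=(F'(x_0)T_n)^{1/3}(\hat f_n(x_0)-f_0(x_0))$, this proves (L).

Jointly with these limits,
$$h^2\hat m_n=G_n(v_n^+)-G_n(v_n^-)\Rightarrow g\gamma(\mathbb V_+-\mathbb V_-)>0.$$
Hence $\sqrt{\hat m_n}\,hs_n\Rightarrow\sigma\mathbb L$. By (N3), the average of $W_t^2$ over the linear piece tends to $\sigma^2$. Uniformly on that piece, $Z_t-\hat f_n(x_0)=W_t+O_P(h)$. So $\hat\sigma_n\to\sigma$ in probability, which proves (P). ∎

## 5. Proof of Theorem 1

Condition on $\mathcal X_n$. List the errors with $X_t\in C'$ and $X_t\ge x_0$ in order of distance from $x_0$, breaking ties by time. Do the same for $X_t<x_0$. Let $\Sigma_k^+$ and $\Sigma_k^-$ be the partial sums of the two lists. Then $B_n(u)=\pm h\Sigma_k^\pm$ with $k=|G_n(u)|/h^2$.

Kolmogorov's inequality and (2) give the first part of (N1). With $k_0=|G_n(\pm A)|/h^2$, the Hájek–Rényi inequality gives
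$$\mathbb P\big(|\Sigma_k^\pm|>hk\text{ for some }k\ge k_0\mid\mathcal X_n\big)\le\frac{\bar\sigma^2}{h^2}\Big(\frac1{k_0}+\sum_{k>k_0}\frac1{k^2}\Big)\le\frac{2\bar\sigma^2}{|G_n(\pm A)|}.$$
By (2) and $1/g_n=O_P(1)$, the second part of (N1) follows. Proposition 8(i) now gives the first two assertions.

Assume (E+) and fix $A$. Consider any sequence of realized designs for which $g_n\to g\in(0,\infty)$ and
$$d_n:=\sup_{|u|\le A}|G_n(u)-g_nu|\to0.$$
Under the conditional laws, the errors with $|X_t-x_0|\le Ah$ are independent and centred. Their variances tend uniformly to $\sigma^2$, and their squares are uniformly integrable. The Donsker–Prokhorov theorem for triangular arrays gives $B_n\Rightarrow\sigma\sqrt g\,\mathbb B$ on $[-A,A]$.

This holds for every such sequence of designs. Therefore the bounded Lipschitz distance between the conditional laws of $B_n$ and of $\sigma\sqrt{g_n}\,\mathbb B$ tends to zero as $n\to\infty$ and $d_n\to0$, uniformly for $g_n$ in compact subsets of $(0,\infty)$. By (2) and Lemma 5, this distance tends to zero in probability. Since $g_n$ is $\mathcal X_n$-measurable, (N2) follows.

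The weak law for independent, uniformly integrable variables, applied conditionally, gives (N3) at each $u$. Monotonicity and (2) make it locally uniform. Proposition 8(ii) completes the proof. ∎

## 6. A central limit theorem at a renewal time

The next lemma makes no assumption on the tail of $\lambda_i$, or on the dependence between $\lambda_i$ and $\xi_{n,i}$.

**Lemma 9.** *Let $a_n\to\infty$. For each $n$, let $(\xi_{n,i},\lambda_i)_{i\ge1}$ be i.i.d. pairs with $1\le\lambda_i<\infty$. Suppose that*
$$\mathbb E\xi_{n,1}=0,\qquad a_n\mathbb E\xi_{n,1}^2\to v,\qquad a_n\mathbb E[\xi_{n,1}^2;|\xi_{n,1}|>\varepsilon]\to0\quad(\varepsilon>0).$$
*Let $D_n$ be a real random variable independent of the pairs, and put*
$$\tau_n=\min\{k\ge0:\lambda_1+\dots+\lambda_k>D_n\}.$$
*If $\tau_n/a_n\Rightarrow\kappa$, then*
$$\Big(\tau_n/a_n,\ \sum_{i\le\tau_n}\xi_{n,i}\Big)\Rightarrow(\kappa,\sqrt{v\kappa}\,\mathcal N),$$
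*where $\mathcal N$ is standard normal and independent of $\kappa$.*

*Proof.* **Truncation.** Choose $\varepsilon_n\downarrow0$ so slowly that the Lindeberg condition holds with $\varepsilon_n$ in place of $\varepsilon$. Truncate $\xi_{n,i}$ at $\varepsilon_n$ and recentre. The discarded part is centred with variance $o(1/a_n)$. By Kolmogorov's inequality and tightness of $\tau_n/a_n$, its sum up to $\tau_n$ is $o_P(1)$.

We may thus assume $|\xi_{n,i}|\le2\varepsilon_n$. Kolmogorov's inequality also shows that $\Sigma_n=\sum_{i\le\tau_n}\xi_{n,i}$ is tight.

**Tilting.** Fix $\theta\in\mathbb R$ and put $\psi_n(\theta)=\log\mathbb Ee^{\theta\xi_{n,1}}$. Taylor expansion gives $a_n\psi_n(\theta)\to\theta^2v/2$.

Let $\mathbb Q_n$ make the pairs i.i.d., each with density $e^{\theta\xi_{n,i}-\psi_n(\theta)}$ relative to its original law. The variable $D_n$ keeps its law and remains independent of the pairs. We claim that
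$$\tau_n/a_n\Rightarrow\kappa\quad\text{under }\mathbb Q_n.\tag5$$

Fix $\delta\in(0,1/2)$. For large $n$, the density lies between $1-\delta$ and $(1-\delta)^{-1}$. So the $\mathbb Q_n$-law of $\lambda_1$ is a mixture that gives weight $1-\delta$ to its $\mathbb P$-law.

The lengths are positive. Hence a sum of $k$ lengths under $\mathbb Q_n$ stochastically dominates a sum of an independent $\operatorname{Bin}(k,1-\delta)$ number of lengths under $\mathbb P$. Now $\{\tau_n>k\}=\{\lambda_1+\dots+\lambda_k\le D_n\}$. The weak law for the binomial therefore gives, for $s>0$,
$$\mathbb Q_n(\tau_n>sa_n)\le\mathbb P\big(\tau_n>(1-2\delta)sa_n\big)+o(1).$$
The same inequality holds with $\mathbb P$ and $\mathbb Q_n$ exchanged. Letting $\delta\downarrow0$ proves (5).

**Identification.** Put $L_n(\theta)=\exp\{\theta\Sigma_n-\tau_n\psi_n(\theta)\}$. Let $\phi\ge0$ be continuous with compact support in $[0,\infty)$. Summing over the values of $\tau_n$ gives Wald's likelihood ratio identity
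$$\mathbb E[\phi(\tau_n/a_n)L_n(\theta)]=\mathbb E_{\mathbb Q_n}\phi(\tau_n/a_n).$$
The integrand on the left is bounded in $L^2$, because $\mathbb EL_n(2\theta)=1$ and
$$L_n(\theta)^2=L_n(2\theta)\exp\{\tau_n(\psi_n(2\theta)-2\psi_n(\theta))\}.$$
By (5), every limit point $(\kappa,\Sigma)$ of $(\tau_n/a_n,\Sigma_n)$ therefore satisfies
$$\mathbb E\big[\phi(\kappa)e^{\theta\Sigma-\theta^2v\kappa/2}\big]=\mathbb E\phi(\kappa).$$
Hence $\mathbb E(e^{\theta\Sigma}\mid\kappa)=e^{\theta^2v\kappa/2}$ a.s., simultaneously for all rational $\theta$. The conditional law of $\Sigma$ is thus $N(0,v\kappa)$. ∎

## 7. Proof of Theorem 2

Take $C'=C$. We verify (N1)–(N3).

We use three standard facts. Let $\zeta_1,\dots,\zeta_k$ be i.i.d. centred right-continuous processes on a compact interval, with envelope $\mathcal U$. Suppose that, for every probability measure $Q$, the $L^2(Q)$ covering number of $\{\zeta(u)\}_u$ at radius $\varepsilon\|\mathcal U\|_{Q,2}$ is bounded by a fixed polynomial in $1/\varepsilon$.

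- **(F1)** [18, Theorem 2.14.1]. We have $\mathbb E\sup_u|\sum_j\zeta_j(u)|\le c(k\mathbb E\mathcal U^2)^{1/2}$, where $c$ depends only on the polynomial.
- **(F2)** [18, Theorems 2.11.1 and 2.11.22]. For a triangular array of such processes, $\sum_j\zeta_j$ is asymptotically equicontinuous under three conditions: $k\mathbb E\mathcal U^2=O(1)$; $k\mathbb E[\mathcal U^2;\mathcal U>\varepsilon]\to0$ for all $\varepsilon>0$; and $\sup_{|u-v|\le\delta_n}k\mathbb E(\zeta(u)-\zeta(v))^2\to0$ whenever $\delta_n\to0$.
- **(F3)** [15]. For a measurable seminorm,
$$\mathbb P\Big(\max_{i\le k}\Big\|\sum_{j\le i}\zeta_j\Big\|>x\Big)\le9\,\mathbb P\Big(\Big\|\sum_{j\le k}\zeta_j\Big\|>x/30\Big).$$

### Step 1: maximal inequality and tightness

For $j\ge1$, put
$$\zeta_{n,j}(u)=h\sum_{t\in\mathcal B_j}W_t1_C(X_t)\iota_{uh}(X_t).$$
These processes are centred by (M1). On $[-y,y]$ they have envelope $\mathcal U_j(y)=hU_j(J_{yh})$.

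By (M1) and (M2), $\mathbb EU(J_r)^2\le cr$ for all $r>0$. Since $a_n=h^{-3}$, we obtain
$$a_n\mathbb E\,\mathcal U_1(y)^2\le cy,\qquad a_n\mathbb E[\mathcal U_1(y)^2;\,\mathcal U_1(y)>\varepsilon]\to0.\tag6$$
The first bound holds for all $n$ and $y$. The second holds for fixed $y$ and $\varepsilon$, by (M2). It implies $\max_{j\le La_n}\mathcal U_j(y)=o_P(1)$ for fixed $L$ and $y$.

On the event $\{K_n\le La_n\}$,
$$\sup_{|u|\le y}\Big|B_n(u)-\sum_{j=1}^{K_n}\zeta_{n,j}(u)\Big|\le hU_0(C)+\max_{1\le j\le La_n}\mathcal U_j(y).\tag7$$
Here $hU_0(C)\to0$ a.s., whatever the initial law.

Next we bound the covering numbers. Splitting $W_t$ into positive and negative parts writes $\zeta_{n,j}$ as a difference of two processes that are non-decreasing in $u$. After subtracting their values at $-y$, both lie between $0$ and the envelope.

For functions $0\le\varphi\le\varphi'$ we have $Q(\varphi'-\varphi)^2\le Q\varphi'^2-Q\varphi^2$. Each monotone family therefore has covering number at most $1+\varepsilon^{-2}$ at radius $\varepsilon\|\mathcal U\|_{Q,2}$. The differences have covering number at most $(1+\varepsilon^{-2})^2$ at twice that radius.

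Thus (F1)–(F3) apply to the odd and even cycles separately. By (F1), (F3), (6) and (7), for all $y>0$ and $x\ge3$,
$$\mathbb P\Big(\sup_{|u|\le y}|B_n(u)|>x,\ K_n\le La_n,\ hU_0(C)\le1\Big)\le c_L\sqrt y/x.\tag8$$
For the last term in (7), we used $\mathbb E\max_{j\le La_n}\mathcal U_j(y)\le(cLy)^{1/2}$. This proves the first part of (N1).

By (M2), $a_n\mathbb E(\zeta_{n,1}(u)-\zeta_{n,1}(v))^2\le c|u-v|+o(1)$ uniformly on $[-y,y]$. Apply (F2), and then (F3) with the modulus of continuity as seminorm. Together with (7) and Lemma 5, this shows that $B_n$ is asymptotically equicontinuous on $[-y,y]$.

### Step 2: the second part of (N1)

We use dyadic shells, as in [14]. Let $I_r$ be either $[x_0,x_0+r]$ or $(x_0-r,x_0)$, and put
$$\tilde N_j=N_j(I_r)1\{N_j(J_r)\le r^{-2}\}.$$
By (X), there is $r_0>0$ such that $I_r\subset C$ and $pr/2\le\mathbb E\tilde N_1\le2pr$ for $r\le r_0$. Then $\operatorname{Var}\tilde N_1\le2p/r$.

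Take $k=\lceil a_n/L\rceil$ and $r=2^ih\le r_0$. Chebyshev's inequality and 1-dependence give
$$\mathbb P\Big(\sum_{j=1}^k\tilde N_j<kpr/4\Big)\le\frac{96}{pkr^3}\le\frac{96L}p\,8^{-i}.$$
Outside these events, and when $K_n>k$, we have $|G_n(\pm2^i)|\ge p2^i/(4L)$.

Both $B_n$ and $G_n$ are constant on each half-line beyond $|u|=|C|/h$. Put $\Lambda=2\max(1,|C|/r_0)$ and fix $i_0$. For large $n$, every $u$ with $2^{i_0}\le|u|\le|C|/h$ satisfies $2^i\le|u|\le\Lambda2^i$ for some $i\ge i_0$ with $2^ih\le r_0$.

Apply (8) with $y=\Lambda2^i$ and $x=p2^i/(4L)$. For large $i_0$, the probability in (N1) with $A=2^{i_0}$ is at most
$$\mathbb P\big(K_n\notin(k,La_n]\big)+o(1)+c_L\sum_{i\ge i_0}\big(8^{-i}+2^{-i/2}\big).$$
Let $n$, $i_0$ and $L$ tend to infinity, in that order. This proves (N1).

### Step 3: finite-dimensional limits

Work along a subsequence with $g_n\Rightarrow g$, so that $K_n/a_n\Rightarrow\kappa=g/p$. Fix finitely many points $y_l$ and coefficients $c_l$, and write $\zeta_j=\sum_lc_l\zeta_{n,j}(y_l)$.

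Apply (M3) to each $\zeta_{n,j}(y_l)$ and to their differences. Polarization gives
$$a_n(\mathbb E\zeta_1^2+2\mathbb E\zeta_1\zeta_2)\to v:=p\sigma^2\operatorname{Var}\Big(\sum_lc_l\mathbb B(y_l)\Big).$$
By (6), we may pass to a further subsequence on which $a_n\mathbb E\zeta_1\zeta_2$ converges, say to $v_1$.

Fix an integer $d\ge2$ and put
$$\xi_{n,i}=\sum_{j=(i-1)d+1}^{id-1}\zeta_j,\qquad\lambda_i=\sum_{j=(i-1)d+1}^{id}\ell_j,\qquad D_n=n-\ell_0.$$
Thus we drop the noise of every $d$-th cycle but keep its length. By (Reg), the pairs $(\xi_{n,i},\lambda_i)$ are i.i.d. and independent of $D_n$.

They satisfy the Lindeberg condition by (6). Also $a_n\mathbb E\xi_{n,1}^2\to(d-1)v-2v_1$, and $\tau_n=\lceil K_n/d\rceil$. Lemma 9 gives
$$\Big(K_n/a_n,\sum_{i\le\tau_n}\xi_{n,i}\Big)\Rightarrow\Big(\kappa,\sqrt{\kappa\,\frac{(d-1)v-2v_1}d}\ \mathcal N\Big).$$

Moreover,
$$\Big|\sum_{j=1}^{K_n}\zeta_j-\sum_{i\le\tau_n}\xi_{n,i}\Big|\le\Big|\sum_{i\le\tau_n}\zeta_{id}\Big|+d\max_{1\le j\le K_n+d}|\zeta_j|.$$
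The last term is $o_P(1)$. The $\zeta_{id}$ are i.i.d. and centred. By Kolmogorov's inequality, the probability that $K_n\le La_n$ and the first term exceeds $\varepsilon$ is at most $cL/(d\varepsilon^2)+o(1)$.

Letting $d\to\infty$ (see [5, Theorem 3.2]) and using (7), we obtain
$$\Big(K_n/a_n,\sum_lc_lB_n(y_l)\Big)\Rightarrow(\kappa,\sqrt{v\kappa}\,\mathcal N).$$
This limit does not depend on $v_1$. The Cramér–Wold device and Step 1 give (N2).

### Step 4: squared errors

Assume (M4), and apply Lemma 6 to $\gamma_{n,t}=h^2W_t^2|\iota_{uh}(X_t)|$. For large $n$, its cycle sum is at most $\mathcal U_j(|u|+1)^2$, so (6) gives the truncation condition. Monotonicity in $u$ and (2) then give (N3). Proposition 8 completes the proof. ∎

## 8. Proof of Theorem 3

We use Lebesgue's differentiation theorem in two forms. First, for a finite signed measure $\mu$ on $C$ and almost every $x_0$,
$$\mu(I)=\mu'(x_0)|I|+o(r)\quad\text{uniformly over intervals }I\subset J_r.\tag9$$
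Second, let $\mu_k$ be finite positive measures with $\mu_k(C)\to0$. Then $\int_C\inf_k\mu_k'\le\inf_k\mu_k(C)=0$. So for almost every $x_0$,
$$\inf_k\ \limsup_{r\downarrow0}\mu_k(J_r)/r=0.\tag{10}$$

### Part (a)

For the almost-everywhere claim, apply (9) to $\pi$ and (10) to $\mu_k(A)=\mathbb E[N(A);N(C)>k]$. Under the moment condition, at any $x_0$,
$$\mathbb E[N(J_r);N(J_r)>\varepsilon r^{-2}]\le\varepsilon^{-1/2}r\,\mathbb E[N(C)^{3/2};N(C)>\varepsilon r^{-2}]=o(r).$$
If $\Delta=\chi^{-1}(C)$, every visit to $C$ starts a trial or falls within one. Hence $N(C)$ is at most $m$ times a geometric variable, and all its moments are finite.

### Part (b)

We have $\mathbb EU(I)^2\le\mu(I)$ for the finite measure $\mu(A)=\mathbb E[U(A)U(C)]$. So (9) gives the first part of (M2). The second part follows from (10) with
$$\mu_k(A)=\mathbb E[U(A)U(C);\,U(C)>k].$$

For (M3), put $c_t=1$ for $t\in\mathcal B_1$ and $c_t=2$ for $t\in\mathcal B_2$. Let the sums below run over $s\in\mathcal B_1$ and $t\in\mathcal B_1\cup\mathcal B_2$. The left side of (M3) is
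$$\mathbb E\sum_{s,t}c_tW_sW_t1_I(X_s)1_I(X_t).$$
The terms with $X_s=X_t$ contribute $\mu^*(I)$, where
$$\mu^*(A)=\mathbb E\sum_{s,t}c_tW_sW_t1\{X_s=X_t\in A\}.$$
By (M1), $\mu^*$ is a finite signed measure.

If $I\subset J_r$ and $2r\le1/k$, the remaining terms contribute at most $\mu_k(J_r)$ in absolute value, where now
$$\mu_k(A)=2\,\mathbb E\sum_{s,t}|W_sW_t|1_A(X_s)1_C(X_t)1\{0<|X_s-X_t|\le1/k\}.$$
Dominated convergence gives $\mu_k(C)\to0$. So (9) and (10) give (M3) with $p\sigma^2=(\mu^*)'(x_0)$. This number is non-negative, because the left side of (M3) equals $\lim_kk^{-1}\operatorname{Var}\sum_{j=1}^kS_j(I)$.

If the $X_t$ are distinct, only the terms $s=t$ remain in $\mu^*$. This gives (M4).

### Part (c)

Take $\Delta=C$. Condition (X) follows from (a).

Fix a Borel set $A\subset C$, and let $\tau$ be the first time $t\ge R_1$ with $X_t\in A$. Then $\mathbb P(\tau<R_2)\le\pi(A)$. On $\{\tau<R_2\}$, let $\tau=\tau_1<\tau_2<\cdots$ be the successive visits to $C$, and let $N^*$ be the number of them before $R_2$.

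At most one trial is already in progress at time $\tau$, and each later trial succeeds with conditional probability $\alpha$. Thus
$$\mathbb P(N^*\ge i\mid\mathcal G_\tau)\le(1-\alpha)^{i/m-2}.$$
For every $y>0$,
$$U(A)\le yN^*+\sum_{i\ge1}1\{N^*\ge i\}\,|W_{\tau_i}|1\{|W_{\tau_i}|>y\}.$$

Condition on $\{\tau<R_2\}$. The first term has $L^4$ norm at most $cy$. Since $\{N^*\ge i\}\in\mathcal G_{\tau_i}$, Minkowski's inequality bounds the $L^2$ norm of the second term by
$$c\sup_{x\in C}\mathbb E_x[W_0^2;|W_0|>y]^{1/2},$$
which tends to zero as $y\to\infty$.

Hence $U(A)^2$ is uniformly integrable under these conditional laws, uniformly in $A$. Since $U(A)=0$ off $\{\tau<R_2\}$,
$$\mathbb EU(A)^2\le c\,\pi(A),\qquad\mathbb E[U(A)^2;U(A)>y]\le\delta(y)\pi(A),$$
where $\delta(y)\to0$ as $y\to\infty$. This proves (M2) and the moment bound in (M1).

Finally, $1\{t\in\mathcal B_j\}1_A(X_t)$ is $\mathcal G_t$-measurable, $W_t$ is $\mathcal G_{t+1}$-measurable, and $\mathbb E(W_t\mid\mathcal G_t)=0$ on $\{X_t\in C\}$. Orthogonality of martingale differences gives
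$$\mathbb ES(A)=0,\qquad\mathbb ES_1(A)S_2(A)=0,$$
$$\mathbb ES(A)^2=\mathbb E\sum_{t\in\mathcal B_1}W_t^21_A(X_t)=\int_A\mathbb E_xW_0^2\,\pi(dx).$$
Continuity at $x_0$ now gives (M3) and (M4).

### Part (d)

By translation, write $C=[-\delta,\delta]$. The walk visits $C$ infinitely often from every starting point. Let $\tau=\min\{t\ge1:X_t\in C\}$, and for $x\in C$ put
$$\mathcal O_x(A)=\sum_{s\ge0}\mathbb P_x(\tau>s,\,X_s\in A).$$

**An occupation bound.** Let $A$ be any closed interval of length $\delta$. On $\{\tau>s,X_s\in A\}$, the reversed walk $X_i'=X_s-X_{s-i}$ avoids $A$ for $0\le i<s$. Otherwise we would have $X_{s-i}\in A-A=C$. Also $X_s'\in A+C$.

The reversed walk has the law of the original walk started at $0$. So $\mathcal O_x(A)$ is at most the expected number of visits of that walk to $A+C$, up to and including its first visit to $A$.

From any point of $A+C$, the walk jumps into $A$ with probability bounded below, uniformly in the position of $A$. Hence
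$$\sup_{x\in C,\ y\in\mathbb R}\mathcal O_x(y+C)<\infty.$$

**A drift inequality.** For $j\ge0$ and $x\in C$,
$$\begin{aligned}\mathbb E_x[|\eta_{\tau-j}|;\tau>j]&\le\sum_{s\ge0}\mathbb E_x\big[1\{\tau>s\}|\eta_{s+1}|1_C(X_{s+1+j})\big]\\&=\mathbb E\big[|\eta_1|\,\mathcal O_x(C-\xi_1-\dots-\xi_{j+1})\big]\le c.\end{aligned}$$
Since $W_\tau=\rho^\tau W_0+\sum_{j<\tau}\rho^j\eta_{\tau-j}$, there is $c_0>0$ with
$$\mathbb E_{x,w}|W_\tau|\le|\rho||w|+c_0\qquad(x\in C).\tag{11}$$

**The cycle moment.** Put $L=2c_0/(1-|\rho|)$ and $\Delta=C\times[-L,L]$. The transition density is continuous and positive, so the minorization holds on $\Delta$ with $m=1$. Construct the trials, allowing $R_1=\infty$ for now.

Start from $(x,w)$ with $x\in C$. Let $0=\tau_0<\tau_1<\cdots$ be the visits to $C$, and put
$$E_k=\sum_{i=0}^k\mathbb E[|W_{\tau_i}|;\tau_i<R_1],\qquad P_k=\sum_{i=0}^k\mathbb P(\tau_i<R_1).$$
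By (11), $E_k$ is finite and $E_k\le|w|+|\rho|E_k+c_0P_k$. Every visit with $|W_{\tau_i}|\le L$ starts a trial, so $P_k\le E_k/L+1/\alpha$. By the choice of $L$,
$$E_k+P_k\le c(1+|w|)\qquad\text{for all }k.$$

In particular $R_1<\infty$ a.s. So the small set $\Delta$ is hit a.s. from every state, and $\Phi$ is Harris recurrent.

Let $\mu_W$ be the stationary law of the autoregression. Translation invariance shows that $\mathrm{Leb}\otimes\mu_W$ is invariant, so $\Pi$ is a multiple of it. Since $\mu_W$ is centred, $\mathbb ES(A)=0$. The Markov property and the bound on $E_k$ give
$$\mathbb EU(C)^2\le c\,\mathbb E\sum_{s\in\mathcal B_1}1_C(X_s)|W_s|(1+|W_s|)=c\int_{C\times\mathbb R}|w|(1+|w|)\,d\Pi<\infty.$$
This proves (M1).

**Every point.** The $X_t$ are a.s. distinct. By (a) and (b), all the conditions hold at almost every point of any compact interval. By (M4), $\sigma^2=\int w^2\,d\mu_W=\mathbb E\eta_1^2/(1-\rho^2)$.

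The conditions involve neither $f_0$ nor the initial law. They are preserved when the point, the interval and the regeneration construction are translated together. They are also preserved when the interval is shrunk around the point.

Given $C$ and $x_0$, enlarge $C$ by $1$ on each side, and choose a point within distance $1$ of $x_0$ at which the conditions hold. Translate that point to $x_0$ and shrink the interval to $C$. ∎

## 9. Proof of Theorem 4

(a) We use Le Cam's two-point method. Choose a smooth $\phi$ supported in $(-1,1)$, with $0\le\phi\le\phi(0)=1/2$ and $|\phi'|\le1$. Put
$$f_1(x)=-2x,\qquad f_2(x)=-2x+yh\,\phi\Big(\frac{x-x_0}{yh}\Big).$$
Both belong to $\mathcal F$. Since $a_n\asymp u_n$, we can fix $y$ so that $f_2(x_0)-f_1(x_0)\ge2cu_n^{-1/3}$ for large $n$.

Given the design, the two models are Gaussian shifts at squared distance
$$d_n^2=\sigma^{-2}\sum_{t\le n}(f_2-f_1)^2(X_t)\le\frac{y^2}{4\sigma^2}\big(G_n(y)-G_n(-y)\big)=O_P(1).$$
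The two error probabilities of any test therefore sum to at least $2\mathbb P(\mathcal N>d_n/2)$, with $\mathcal N$ an independent standard normal. This is bounded away from zero. Apply it to the test that picks whichever of $f_1(x_0)$ and $f_2(x_0)$ is closer to $\tilde f_n$.

(b) Choose $\gamma>2$ with $q<1+1/\gamma$. Let $\nu$ have density $(\gamma+1)|y|^\gamma/2$ on $[-1,1]\setminus\{0\}$. On this state space put
$$P(x,\cdot)=|x|^\gamma\nu+(1-|x|^\gamma)\delta_x.$$
This chain is Harris recurrent and reversible with respect to the uniform law. Take $C=[-1,1]$ and $x_0=0$. Then $F'(0)=1/2$, and we may take $u_n=n$.

Use $\Delta=\{|x|\ge1/2\}$, $m=1$ and $\alpha=2^{-\gamma}$. A holding period started from $\nu$ has a finite $q$-th moment, because $\int_{-1}^1|y|^{\gamma-\gamma q}\,dy<\infty$. A cycle consists of i.i.d. holding periods, up to the first that ends in a successful trial. Their number is a geometric stopping time, so Minkowski's inequality gives $\mathbb EN(C)^q<\infty$.

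Start from $\nu$. The chain uses at most $n+1$ independent draws from $\nu$ by time $n$. Hence, for every $A$,
$$\mathbb P\Big(\min_{t\le n}|X_t|\le An^{-1/3}\Big)\le(n+1)(An^{-1/3})^{\gamma+1}\to0.$$
With $f_0(x)=-x$ and $W\equiv0$, we have $|\hat f_n(0)|\ge\min_{t\le n}|X_t|$. So $n^{1/3}|\hat f_n(0)-f_0(0)|\to\infty$ in probability. ∎
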